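# A complexity trichotomy for monadic second-order properties of block-parallel Boolean networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perrot, Sené and Tapin proved that several questions about block-parallel Boolean networks are PSPACE-complete, while bijectivity is only coNP-complete. We classify every question expressible in monadic second-order logic. Each is in P, Turing-equivalent to SAT, or PSPACE-complete, and an explicit invariant determines which. This settles their open problem on recognizing the identity and completes their classification of subdynamics problems.

## 1. Introduction

A *Boolean network* consists of $n$ automata with local functions $f_i:\{0,1\}^n\to\{0,1\}$, given by circuits. A *block-parallel schedule* partitions the automata into ordered lists, called *o-blocks*. At substep $t\in\mathbb Z$, each o-block of length $k$ updates its automaton of index $t\bmod k$. These updates are simultaneous and define a map $S_t$. The *dynamics* is
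$$F=S_{\ell-1}\cdots S_1S_0,$$
where $\ell$ is the least common multiple of the o-block lengths. Maps are composed from right to left.

Let $\varphi(x_1,\dots,x_r)$ be a monadic second-order (MSO) formula about the graph of a map, with $r\ge0$ free vertex variables. The problem $\mathrm{BP}(\varphi)$ takes a network, a schedule and configurations $\bar x$, called *parameters*. It asks whether $F\models\varphi(\bar x)$.

### Previous results

Perrot, Sené and Tapin [1] proved PSPACE-completeness of the image, preimage, fixed point, limit cycle, reachability and constant-map problems. They proved the same for containing a fixed subgraph of out-degree exactly one, and left out-degree at most one unclassified.

They also showed that bijectivity is coNP-complete, so not every nontrivial property can be expected to be PSPACE-hard. For recognizing the identity they proved coNP-hardness and ModP-hardness, and asked for its exact complexity. Their later long version [2] reports the same bounds.

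The best general lower bound I know is due to Goubault-Larrecq and Perrot [4], extending Gamard, Guillon, Perrot and Theyssier [3]. Every MSO sentence with infinitely many Boolean models and countermodels is NP-hard or coNP-hard, already under the parallel schedule.

### New results

A *hole* of a map is a point without a preimage. A *collision* is an unordered pair of distinct points with the same image. The *defect* $\operatorname{def}F$ is the number of holes. A map of defect 1 has exactly one collision. Define the *level* of $F$ as follows.

| Level | Condition |
|---|---|
| 0 | $F$ is bijective |
| 1 | $\operatorname{def}F=1$ and the hole belongs to the collision |
| 2 | $\operatorname{def}F=1$ and the hole does not belong to the collision |
| 3 | $\operatorname{def}F\ge2$ |

The *profile* of $(F,\bar x)$ records the level and the equalities among the parameters. At levels 1 and 2, it also records which parameters equal the hole and which belong to the collision.

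**Theorem 1.** Consider the truth value of an MSO formula $\varphi(x_1,\dots,x_r)$ on maps of $2^n$ points.

* **(a)** If, for all large $n$, it depends only on $n$ and the equalities among the parameters, then $\mathrm{BP}(\varphi)$ is in P.
* **(b)** If (a) does not apply but, for all large $n$, it depends only on $n$ and the profile, then $\mathrm{BP}(\varphi)$ is NP-hard or coNP-hard. It is decidable in polynomial time with $2r+2$ NP queries.
* **(c)** In every other case, $\mathrm{BP}(\varphi)$ is PSPACE-complete.

Hardness is under polynomial-time many-one reductions. For sentences, the hardness in (b) already follows from [4]. The main contributions are (c) and the upper bound in (b).

All the PSPACE-completeness results listed above are instances of (c). For example, the image, fixed point, limit cycle and reachability properties separate two permutations. The preimage and constant-map properties separate two maps of level 3.

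**Corollary 2.**

1. Deciding whether $F$ is the identity is PSPACE-complete. It remains hard under the promise that $F$ is either the identity or one 3-cycle specified in the input. Hence computing one bit of one image is PSPACE-hard under this promise.
2. Let $G$ be a fixed digraph. If $G$ has an arc and all its out-degrees are at most one, deciding whether $G$ is a subgraph of the dynamics is PSPACE-complete. Otherwise it is trivial.
3. Deciding whether $F$ has at least $k$ holes is NP-complete for $k=1,2$, and PSPACE-complete for every fixed $k\ge3$.

The case $k=1$ is the bijectivity theorem of [1].

### Tools

We use the following known results.

* **(T1)** Over a fixed finite signature, MSO equivalence of a fixed quantifier rank has finitely many classes. It is preserved by disjoint unions and by quantifier-free redefinitions of the relations [5]. Also, $k$ and $k+1$ disjoint copies of a fixed finite structure are equivalent for large $k$, since statements about them translate into MSO statements about a bare set.
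* **(T2)** The set of sizes of finite models of an MSO sentence about one unary function is eventually periodic [6].
* **(T3)** A fixed MSO formula can be evaluated in logarithmic space on structures of bounded treewidth [7].
* **(T4)** Iterated addition, subtraction, comparison and division of integers have logarithmic-depth circuits constructible in polynomial time [8].

Section 3 adapts the argument of Barrington [9] and Cai and Furst [10]. The pumping in Section 4 follows the approach of [3, 4, 6]. Section 5 uses the interpolation trick of Cook and Mertz [11] and the borrowed-bit trick of reversible computing [12].

A map is *supported in* a set if it maps that set into itself and fixes all other points.

## 2. Upper bounds and cases (a) and (b)

The map $F$ can be evaluated in polynomial space by running its substeps. Its graph has $2^n$ vertices and treewidth at most 2. By (T3), $\mathrm{BP}(\varphi)$ is always in PSPACE.

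**Lemma 3.** The product of an interval of substeps has defect at least 2 if and only if the product of some subinterval of at most $n+1$ substeps does.

*Proof.* The defect of a product is at least that of each factor. This proves one direction. For the other, we may assume that every substep in the interval has defect at most 1.

Suppose $S_t$ has defect 1. Choose a coordinate $i$ in which its hole and its doubly covered point differ. Then $x\mapsto S_t(x)_i$ does not take the values 0 and 1 equally often. So automaton $i$ is updated at time $t$, and $f_i$ is unbalanced. Consequently, *every* substep updating $i$ is non-bijective. One such substep occurs among $t+1,\dots,t+n$.

Take a minimal subinterval whose product has defect at least 2. Its first and last substeps are non-bijective. Suppose an interior substep $S$ is also non-bijective, and write the product as $CSA$. By minimality, $SA$, $S$ and $CS$ all have defect 1. Thus $\operatorname{Im}(SA)=\operatorname{Im}S$, and so $\operatorname{Im}(CSA)=\operatorname{Im}(CS)$, a contradiction.

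The endpoints are therefore consecutive non-bijective substeps, at distance at most $n$. ∎

A map has defect at least 2 exactly when it has two distinct collisions. Lemma 3 therefore puts both $\operatorname{def}F\ge2$ and $\operatorname{def}F^2\ge2$ in NP: guess a short interval and two collisions of its product. These conditions say, respectively, that the level is at least 3 and at least 2. The level is at least 1 exactly when some substep has a collision, which is also an NP condition. Binary search finds the level with two queries.

Suppose $\operatorname{def}F=1$. By the proof of Lemma 3, the first $\min(n,\ell)$ substeps include a non-bijective one. Their product therefore has the same collision as $F$. Likewise, the product of the last $\min(n,\ell)$ substeps has the same hole as $F$. Two more NP queries per parameter determine the profile.

For each profile, apply (T2) to the sentence "there are parameters with this profile that satisfy $\varphi$". In cases (a) and (b), it follows that the truth value attached to a profile is eventually periodic in $n$. The finitely many small $n$ are handled by exhaustive search. This proves the upper bounds in (a) and (b).

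In case (b), for infinitely many $n$, some profile of level at most 2 disagrees with the level-3 profile having the same equalities. By periodicity, one such profile and both truth values can be fixed along an arithmetic progression of $n$.

Given a propositional formula, choose a sufficiently large $n$ in this progression and use the parallel schedule. On the half-cube with first bit 0, place a fixed realization of the chosen profile, padded with fixed points. On the other half, reset the second and third bits to 0 if the remaining bits satisfy the formula, and do nothing otherwise. An unsatisfiable formula gives the chosen profile, and a satisfiable one gives level 3. This completes (b).

## 3. PSPACE on five points

We reduce from the following problem. Given a propositional formula $\psi$ in $m$ variables, compute the value $\beta$ of the complete binary NAND tree of depth $m$ whose leaves are the values of $\psi$. Two NAND levels compute an OR of ANDs, so this is the PSPACE-complete quantified Boolean formula problem. By adding dummy variables, we may assume that $m$ is large and $|\psi|\le m$.

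**Lemma 4.** Fix a 3-cycle $\gamma_0$ on five points. There is a word $(w_j)_{0\le j<8^m}$ of 3-cycles and identities whose letters, applied in order, give $\gamma_0^\beta$. For each $\gamma$, the condition $w_j=\gamma$ has a formula in the bits of $j$ that is constructible in time $\operatorname{poly}(m)$.

*Proof.* Two 3-cycles whose supports meet in one point have a 3-cycle as their commutator. By conjugation, for each 3-cycle $\gamma$ we can fix 3-cycles $\alpha,\delta$ such that applying $\alpha,\delta,\alpha^{-1},\delta^{-1}$ in order gives $\gamma^{-1}$.

For a leaf $v$, let $w(v,\gamma)$ be the letter $\gamma^{\psi(v)}$. For an internal node, concatenate
$$w(v0,\alpha),\quad w(v1,\delta),\quad w(v0,\alpha^{-1}),\quad w(v1,\delta^{-1}).$$
Append $\gamma$, and pad with identities to eight times the length of a child word. By induction, $w(v,\gamma)$ gives $\gamma$ if node $v$ has value 1, and the identity otherwise. Take the word for the root and $\gamma_0$.

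A finite automaton reading the octal digits of $j$ tracks the current 3-cycle and detects when $j$ leaves the recursion. If it never leaves, the parities of the digits specify the leaf. Finite automata have polynomial-size formulas, by balanced composition of their transition maps. ∎

This already settles the identity problem of [1]. Take inert o-blocks whose lengths are the first $3m$ odd primes, and pad the word with identities to length $\ell$. On singleton o-blocks, implement
$$(j,z)\longmapsto(j+1\bmod\ell,\;w_j(z)),$$
fixing all invalid encodings. For each initial $j$, one full step acts on $z$ by a conjugate of $\gamma_0^\beta$. So $F$ is the identity exactly when $\beta=0$.

That construction repeats every feature of the dynamics exponentially often. For Theorem 1(c), we must control the entire graph, including the effect of the clock automata.

## 4. Two nearly equal maps

In this section and Section 6, $\varphi$ is a fixed formula in case (c).

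**Lemma 5.** For infinitely many $n$, there are maps $F_0,F_1$ on a set $X$ of $2^n$ points, with common parameters, such that $\varphi$ is false for $F_0$ and true for $F_1$. The maps differ at no more than four points, and:

1. they are both bijective, or they have a common hole $h$ and a common collision $\{s,s'\}$;
2. $F_1=\gamma F_0$ for a 3-cycle $\gamma$ on $\operatorname{Im}F_0$, or both maps have defect at least 2.

*Proof.* For infinitely many $n$, two structures with the same profile disagree on $\varphi$. Relabel them so that their parameters coincide. At levels 1 and 2, we can also make their holes and collisions coincide.

*Levels 0, 1 and 2.* Both maps belong to a family $\{\pi F:\pi\in\operatorname{Sym}(\operatorname{Im}F)\}$. Multiplication by a 3-cycle changes at most four values. If it never changes the truth value, then truth depends only on the parity of $\pi$.

The family contains a map that preserves a bounded set containing the parameters, hole and collision, and elsewhere consists of many fixed points and many 2-cycles. Turning two of those fixed points into a 2-cycle changes the parity. For large $n$, it preserves the truth value by (T1). Truth would then be constant on the family, a contradiction.

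*Level 3.* It suffices to connect any two maps of defect at least 2 by steps of the stated kind. Given such a map, choose a hole $h$ and a collision, and treat the two colliding points as one argument. We obtain a map from $|X|-1$ arguments to $X\setminus\{h\}$. It is not surjective, so two arguments have the same value. Change all other values to this value, one argument at a time. This leads to a constant map.

Any two constant maps are connected by changing one argument at a time, with a third point as common hole. Every step changes at most two values, keeps a common hole and collision, and keeps the defect at least 2. ∎

Mark the parameters, the points where $F_0,F_1$ differ, and the images of those points under both maps. Where applicable, also mark $h,s,s'$ and two holes of each map. The number of marks is bounded. With the marks named by constants, $F_1$ is quantifier-free definable from $F_0$. Fix a quantifier rank sufficient to express bijectivity and $\varphi$.

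A *piece* is a nonempty unmarked set $B\subseteq X$ of one of three kinds in the graph of $F_0$:

* **closed:** no arc enters or leaves $B$;
* **hub:** no arc enters, some arc leaves, and all leaving arcs end at one vertex $v$;
* **series:** exactly one arc enters, at the *entry* of $B$, and exactly one arc leaves, ending at a vertex $v$.

The sources of leaving arcs are *exits*. Copies of a closed piece are added disjointly. Copies of a hub piece are added with their exits pointing to $v$. Copies of a series piece are inserted one after another into the leaving arc.

**Lemma 6.** If $X$ is large enough, there is a piece $B$ with $|B|\le|X|/4$ such that adding any number of copies preserves the equivalence class of the marked map $F_0$.

*Proof.* A large functional graph has many components, a vertex of large in-degree, or a long simple path. In each case we obtain a long sequence of disjoint sets $T_1,T_2,\dots$.

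In the first case, take components. In the second, take the in-trees rooted at the non-periodic preimages of the vertex. In the third, take a long subpath whose vertices are all periodic or all non-periodic. Let $T_i$ consist of its $i$th interior vertex and the trees feeding that vertex other than through its predecessor on the path.

Pass to a long consecutive run without marks. Give $U_i=T_1\cup\dots\cup T_i$ unary predicates for its exits and, in the third case, its entry. By (T1), five of these structures are equivalent. Two successive ones among the five, say $U_i$ and $U_j$, differ by a piece $B$ of size at most $|X|/4$.

Attaching $B$ to $U_i$ preserves its class. By (T1) and induction, attaching further copies to $U_j$ preserves its class too. Substituting the result into the whole graph proves the lemma. ∎

Fix such $X,F_0,F_1,B$. They depend only on $\varphi$. Call four copies of $B$, joined consecutively in the series case, a *block*. Its size is $b=4|B|\le|X|$.

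The largest power of two dividing $b$ divides $|X|$. Hence $b$ divides $2^n-|X|$ for all $n$ in an arithmetic progression. For these *admissible* $n$, adding blocks gives maps $F_0^*,F_1^*$ on $2^n$ points. They agree on the new points, and
$$F_\beta^*\models\varphi(\bar x)\iff\beta=1. \tag{1}$$

Properties 1 and 2 of Lemma 5 persist, with the marked holes. Indeed, bijectivity is preserved by the choice of rank. The only old vertex that can receive new arcs is $v$. It already had a preimage in $B$ under both maps, so it is neither a hole nor moved by $\gamma$.

It remains to build, from $\psi$, a network whose dynamics is isomorphic to $F_\beta^*$.

## 5. A programmable network

### Configurations and gates

Let $p_1,\dots,p_{3m}$ be the first $3m$ odd primes, and let $\ell=\prod_jp_j\ge27^m$. Call an automaton *fast* if its o-block is a singleton. The other o-blocks will have lengths $p_1,\dots,p_{3m}$ and $p$, where $p$ divides $\ell$.

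A configuration is a *position* together with a *payload*, and the configuration space is $R\times Z$.

* The set $R$ is encoded by $c$ fast bits. It is the disjoint union of a *short* cycle $\mathbb Z_p$ and a *long* cycle $\mathbb Z_M$, where $p+M=2^c$. Let $\rho$ advance both cycles by one.
* The set $Z=\{0,1\}^2\times Y$ consists of two fast bits $a,a'$ and an integer $y\in Y=[0,2^d)$. The lowest bit $u$ of $y$ is the last automaton of the o-block of length $p$. The second-lowest bit is fast.

Each set $\{x\}\times Z$ is a *wagon*. Short wagon 0 is the *home wagon*, and long wagon 0 is the *work wagon*.

A *toggle* is an operation $z_i\leftarrow z_i\oplus\chi(z)$, where the circuit $\chi$ does not read $z_i$. A *reversible program* is a sequence of toggles. We use three kinds of gates on $R\times Z$.

* A **fast gate** acts on one short wagon and one long wagon. Its *type* is an involution of $\{\text{short},\text{long}\}\times Z$, given by a circuit. It changes only the first coordinate and fast bits. At least one of $a,a'$ is neither read nor written.
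* A **slow gate** acts on one long wagon. Its *type* is a product of conjugates $GJG^{-1}$, where $G$ is a reversible program and $J$ is a toggle that neither reads nor writes $a$.
* The **oracle gate** acts as $\gamma_0^\beta$ on five specified points of the work wagon.

Every transposition of a Boolean cube has a polynomial-size reversible program, obtained by moving along a path in the cube. Consequently, every even permutation of $Z$ with bounded support is a slow type of polynomial size. To see this, write it as a product of double transpositions. Each is conjugate, by a permutation of bounded support, to the toggle that flips $u$ when all bits except $a,u$ are zero.

**Proposition 7.** Fix a constant $C$. For large $m$, one can choose $p,d=\operatorname{poly}(m)$ with the following property. Suppose these data, all of size $\operatorname{poly}(m)$, are chosen in order:

1. at most $C$ fast types, and a list of slow types;
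2. a power of two $2^c=\operatorname{poly}(m)$, above a polynomial bound determined by those types;
3. a list $G_1,\dots,G_K$ of oracle gates and gates of those types, and a gate $\tau$ of one of the fast types on the home and work wagons;
4. circuits for an idempotent $e$ and an involution $\theta$ that change only $u$ and are supported in disjoint subsets of the home wagon.

Then one can construct from $\psi$, in polynomial time, a block-parallel network on $R\times Z$ with dynamics
$$\Phi\,(eG_Ke\cdots eG_1e\,\theta\tau)\,\Phi^{-1}. \tag{2}$$
Here $\Phi$ is a polynomial-time computable permutation that fixes the work wagon pointwise.

*Proof.*

**Step 1: instructions.** At every substep the position advances, and the instruction attached to the current position is executed. An instruction either changes fast payload bits according to a circuit, or *attempts* to assign a value to one other bit. An attempt succeeds exactly when that bit is scheduled. All remaining payload bits keep their values. This specifies the local functions.

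Attempting a toggle at $k$ consecutive positions, where $k$ is the length of its target's o-block, executes it exactly once.

Positions $0,\dots,L-1$ of both cycles form the *fast zone*. There, two positions with the same number share an instruction, which may also switch between the cycles. The *slow zone* is an interval of the long cycle starting at $L$. Short position $p-1$ is the *station*, which attempts the assignment to $u$ prescribed by $e\theta$. All other positions are idle.

**Step 2: reading the time.** Suppose a zone is entered at time $t$, so its instruction at offset $o$ is executed at time $t+o$. Define the bits
$$\varepsilon_{j,i}(t)=[\,t\equiv i\pmod{p_j}\,].$$

We can add $\varepsilon_{j,i}(t)$ to a fast bit $z'$ as follows. Let $z$ be the bit of index $i+o\bmod p_j$ in the o-block of length $p_j$. Execute $z'\leftarrow z'\oplus z$ at offsets $o-1$ and $o+1$. Attempt to flip $z$ at offsets $o$ and $o+p_j$. Both attempts succeed if $\varepsilon_{j,i}(t)=1$, and both fail otherwise. So $z$ is restored and $z'$ receives the required bit, whatever the initial payload.

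A *timing set* is a subset $T\subseteq[0,\ell)$ given as a disjoint union of polynomially many singletons and sets of the form
$$\{t_0+j\Delta:\ 0\le j<8^m,\ w_j=\gamma\},\qquad 0<\Delta<\ell.$$
By Chinese remaindering, (T4) and Lemma 4, membership of $t\bmod\ell$ in each constituent set has a formula in $\varepsilon(t)$ of size at most $D=\operatorname{poly}(m)$. The bound $D$ does not depend on the set.

Arithmetize these formulas over $\mathbb F_2$ and add them. We obtain a polynomial $P_T$, with a polynomial-size arithmetic formula, such that
$$\deg P_T\le D,\qquad P_T(\varepsilon(t))=[\,t\bmod\ell\in T\,].$$

Take a field $\mathbb F$ of characteristic two with $D+1<|\mathbb F|\le2D+2$. Reserve fast bits of $y$ for a vector $\xi$ over $\mathbb F$, indexed like $\varepsilon$. For every value of $\xi$,
$$\sum_{\lambda\in\mathbb F^\times}P_T(\lambda\xi+\varepsilon)=P_T(\varepsilon). \tag{3}$$
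This holds because $\sum_\lambda\lambda^k=0$ for $1\le k\le D$, while $\sum_\lambda1=1$.

Represent $\mathbb F$ in a basis containing 1, and let $\Lambda$ be the coordinate of 1. For each $\lambda\in\mathbb F^\times$, execute
$$\xi\leftarrow\lambda\xi;\quad \xi\leftarrow\xi+\varepsilon(t);\quad a\leftarrow a\oplus\Lambda(P_T(\xi));\quad \xi\leftarrow\xi+\varepsilon(t);\quad \xi\leftarrow\lambda^{-1}\xi.$$
By (3), the net effect is to add $[t\bmod\ell\in T]$ to $a$ and restore everything else. The same works for $a'$.

Evaluating $P_T$ takes one instruction. The routine therefore occupies $L_0=\operatorname{poly}(m)$ positions, **independently of $T$**.

**Step 3: conditional gates and sizes.** Let $J$ be an involution that neither reads nor writes $a$. Execute the following pair of operations twice: apply $J$ if $a=1$, then add $[t\bmod\ell\in T]$ to $a$. The net effect is $J$ if $t\bmod\ell\in T$, and the identity otherwise. The same works with $a'$.

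This makes each fast type conditional. For each factor $GJG^{-1}$ of a slow type, run $G^{-1}$, then the conditional $J$, then $G$.

Add one fast type that exchanges two whole wagons. Add slow types for all 3-cycles on the five oracle payloads. Place one conditional routine for each type in its zone, each with its own timing set.

We can take $L=(C+1)(2L_0+2)$. Let $p$ be the shortest product $p_1\cdots p_i$ exceeding $L$. Then $p\le Lp_{3m}$, and this fixes $d$. The slow zone has polynomial length, determined by the types alone. Require $M=2^c-p$ to be large enough to contain it. None of these lengths depends on the timing sets, which we choose next.

**Step 4: the timetable.** Use moving coordinates, in which wagon $x$ is at position $\rho^t(x)$ at time $t$.

A passage through the fast zone starting at time $t$ involves short wagon $-t\bmod p$ and long wagon $-t\bmod M$. A passage through the slow zone starting at time $t$ involves long wagon $L-t\bmod M$. The station succeeds at the times $t\equiv-1\pmod p$, always on the home wagon.

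Since $p$ divides $\ell$, the map $\rho^{-\ell}$ permutes only long wagons. Append to the gate list $O(M)$ exchanges between short wagon 1 and long wagons whose product is $\rho^{-\ell}$. Replace each oracle gate by the $8^m$ letters of Lemma 4. All these new gates commute with $e$.

Start $\tau$ at time 0. Start each subsequent gate between $2pM$ and $4pM$ substeps after its predecessor, at a time $t$ that selects the required wagons and satisfies $t\bmod2p\in[p,2p)$. This is possible because $\gcd(2p,M)=1$. Start the letters of an oracle gate exactly $2pM$ apart.

The last starting time is at most $8^m\operatorname{poly}(m)$, which is below $\ell-2pM$ for large $m$. The starting times of each type form a timing set, constructible in polynomial time.

Before a gate starting at $t>0$, the station has succeeded $\lfloor t/p\rfloor$ times, an odd number. Its total number of successes, $\ell/p$, is also odd. Hence it succeeds an odd number of times between $\tau$ and the next gate. It succeeds a positive even number of times in every later gap, including the final one. Odd powers of $e\theta$ equal $e\theta$, and positive even powers equal $e$.

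**Step 5: regrouping.** Call a passage through a zone or the station a *job*. Instructions acting on disjoint sets of wagons commute. Jobs sharing a wagon occupy disjoint time intervals. We may therefore regroup the substeps job by job, in order of starting time. By Step 4, the jobs lying entirely within $[0,\ell)$ have product
$$\Pi=\rho^{-\ell}\,eG_Ke\cdots eG_1e\,\theta\tau.$$

The jobs cut by time $\ell$ involve pairwise disjoint sets of wagons and are the last to touch them. Their initial parts can be moved to the end. Let $\Phi$ be the product of these initial parts, in position coordinates at time $\ell$.

The jobs cut by time 0 are the same jobs shifted by $\ell$. None starts at a selected time, so each, if run completely, is the identity. Their final parts therefore have product $\Phi^{-1}$.

Returning to position coordinates gives $F=\Phi\rho^\ell\Pi\Phi^{-1}$, which is (2). The map $\Phi$ consists of polynomially many known instructions. No job is cut at position 0, so $\Phi$ fixes the work wagon. ∎

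## 6. Proof of Theorem 1(c)

We express $F_\beta^*$ as the parenthesized product in (2), using a gate list computed without knowing $\beta$. The number of fast types will depend only on $\varphi$, and no type will depend on $c$. We can therefore choose $c$ as in Proposition 7 with $n=c+d+2$ admissible.

### 6.1 Layout

The configuration space consists of $4|R|$ copies of $Y$, called *sheets*. Choose $Q=bq$ such that
$$|X|+b+12\le2^d-Q<|X|+2b+12.$$
In each sheet, call $[0,Q)$ the *bulk*, $[Q,2^d)$ the *window*, and $Q$ the *port*. For $0\le j<b$, *column* $j$ is $\{bi+j:0\le i<q\}$. Put
$$E=\{0,1\}^2\times[0,Q],\qquad W=\{0,1\}^2\times[Q,2^d),\qquad V=R\times W.$$
The set $W$ has bounded size, and $V$ has polynomial size.

Identify the common vertex set of $F_0^*,F_1^*$ with $R\times Z$ as follows.

* Fill each bulk with $q$ new blocks, placing vertex $j$ of block $i$ at $bi+j$. Lemma 8 will fix the numbering within a block.
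* Put one further new block in each window, with a vertex at the port. Unless $B$ is closed, this vertex is an exit. In the series case, this block is immediately followed in the chain by that sheet's bulk blocks, in order.
* Put all other vertices, including $X$, at the remaining window points.

The window size ensures that there are enough new blocks. In the non-bijective case, we also require that, in one sheet of the home wagon, $h$ is at $Q+5$. In that sheet, $\{s,s'\}$ is at $\{Q+4,Q+5\}$ if it contains $h$, and at $\{Q+6,Q+7\}$ otherwise.

Define $g:Y\to Y$ to follow the arcs inside each bulk block and to fix every $y>Q$. Complete it as follows.

* In the closed case, it fixes the port.
* In the hub case, it sends the port and all bulk exits to the port.
* In the series case, it sends the port to the first entry, each block's exit to the next block's entry, and the last exit to the port.

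Let $\hat g$ apply $g$ on every sheet. Then
$$F_\beta^*=A_\beta\,\hat g, \tag{4}$$
where $A_\beta$ is supported in $V$. On $V$, it agrees with $F_\beta^*$, except that in the series case it sends each port to the successor of that sheet's last bulk exit. The tables of both $A_0$ and $A_1$ are computable in polynomial time. Note that $V\subseteq\operatorname{Im}\hat g$.

### 6.2 Factoring the bulk map

Let $\kappa:Y\to Y$ send $bi+1$ to $bi$ for all $i<q$, and fix everything else.

**Lemma 8.** The vertices of a block can be numbered so that, if $g$ is not injective, column 1 is disjoint from $\operatorname{Im}g$ and $g(bi+2)=g(bi+3)$ for all $i<q$.

Moreover, one can compute in polynomial time a factorization of $g$ into copies of $\kappa$ and reversible programs on $Y$ whose overall effects are supported in $[0,Q]$. If $g$ is injective, $\kappa$ is not used.

*Proof.* If $g$ is not injective, it has a hole, necessarily in the bulk. Then every copy of $B$ has a vertex without a preimage. The first two copies in a block have $2|B|$ vertices. Their images lie among at most $2|B|-2$ of their own vertices and one outside vertex. So they contain a collision. Number its vertices 2 and 3, and give number 1 to a hole in the third copy.

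For the factorization, we first construct some reversible programs.

* For odd $\delta$, the map $y\mapsto\delta y+y_0\bmod2^d$ has one. Each output bit is the corresponding input bit plus a function of lower bits, so we update the bits from highest to lowest.
* For odd $\delta$, we can swap $y$ with $y+\delta$ for all $y$ in a circuit-defined set of numbers of the same parity. Conjugate a toggle of the lowest bit by an affine map as above. This gives adjacent column swaps, and hence all column permutations.
* The cycle $0\to1\to\dots\to Q\to0$ has one. It differs from addition of 1 modulo $2^d$ by a permutation of bounded support.

Any self-map of the $b$ columns, applied within every block, is a product of column permutations and copies of $\kappa$. This handles the closed case.

In the series case, permute the columns to put the exit last, and apply the cycle above. Then apply the column map that sends column 0 to the entry and every other column to the required image of the vertex now occupying it. In both cases, the column map is a permutation if $g$ is injective.

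In the hub case, a block has at least four exits. Up to a final column permutation, a column map can therefore send the exits to column 0, leave column 1 empty, and send all other vertices to their required images in the remaining columns. It remains to send column 0 to the port.

For $k=\lceil\log_2q\rceil-1,\dots,0$, swap $bi+1$ with $b(i+2^k)$ for all $i<2^k$ with $i+2^k<q$, and then apply $\kappa$. This folds column 0 onto the point 0. Finally swap $1$ and $Q$, apply $\kappa$, and swap $0$ and $Q$. ∎

### 6.3 The station and the gate types

Let $\sigma$ exchange columns $0\leftrightarrow2$ and $1\leftrightarrow3$. Define the following maps on the home wagon. Each is the identity when its stated condition fails.

* If $g$ is not injective, $e_B$ applies $\kappa$ and $\tau_B$ applies $\sigma$, on all four sheets.
* If the maps $F_\beta^*$ are not bijective, $e_W$ sends $h$ to the point $Q+4$ of its sheet.
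* If $\{s,s'\}$ was placed at $\{Q+6,Q+7\}$, then $\tau_W$ exchanges $Q+4\leftrightarrow Q+6$ and $Q+5\leftrightarrow Q+7$, on all four sheets.

Let $\theta$ be either the identity or the transposition of $Q+8,Q+9$ in one home sheet. We choose it in Section 6.5. Put $e=e_Be_W$ and $\tau=\tau_B\tau_W$.

Since $4$ divides $b$, the maps $e,\theta$ change only $u$. The map $\tau$ changes only the second-lowest bit of $y$, independently of $a$. Thus all three are allowed in Proposition 7.

To *exchange two wagons on a set* means to swap their corresponding points with payloads in that set. An *edge* is a pair in $W$ differing only in $a$ or only in $a'$.

Our fast types are $\tau$ and the exchanges on $E$, on $W$, and on each edge. Their number is bounded in terms of $\varphi$. Our slow types are $\sigma$, the programs of Lemma 8, and the even permutations of $W$. Choose the five oracle payloads in $W$.

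### 6.4 The bulk word

We construct gates supported in $R\times E$ such that
$$e_BG_Ne_B\cdots G_1e_B\tau_B=\hat g. \tag{5}$$
Follow the images of all points as the word is applied.

Suppose $g$ is not injective. After each $e_B$, column 1 of the home wagon is empty. Further applications do nothing while that wagon is left alone.

We can apply $\kappa$ to a long wagon by exchanging it twice with the home wagon on $E$. The intervening $e_B$ acts on the visiting points, and the following $e_B$ finds column 1 empty. By Lemma 8, we can therefore apply $g$ to any long wagon. We can also apply it to any short wagon other than home, by exchanging that wagon with the work wagon on $E$ before and after. Apply $g$ in this way to every wagon except home.

The home contents have so far undergone $\kappa\sigma$. Exchange home and work on $E$. The contents arriving at home lie in $\operatorname{Im}g$, so $e_B$ does not affect them. Apply $g\sigma$ to the work wagon and exchange back. Since $g$ identifies columns 2 and 3, we have $g\sigma\kappa\sigma=g$. The final $e_B$ does nothing. This proves (5).

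If $g$ is injective, then $e_B=\tau_B=\mathrm{id}$, and we treat home like every other short wagon.

### 6.5 The window word

Put $\iota=e_W\theta\tau_W$. Let $V'=V\setminus\{h\}$ in the non-bijective case, and $V'=V$ otherwise. The map $\iota$ sends $V$ onto $V'$. Its only collision, if any, is $\{s,s'\}$.

By (4) and $V\subseteq\operatorname{Im}\hat g$, every marked hole of $F_\beta^*$ is a hole of $A_\beta$. Also, $A_\beta$ identifies $s$ and $s'$. Hence, on $V$,
$$A_\beta=A'_\beta\,\iota$$
for a self-map $A'_\beta$ of $V'$.

By property 2 of Lemma 5, either $A'_1=\gamma A'_0$ or both maps have a hole in $V'$. So they are either both non-injective, or both permutations of the same parity. In the latter case, choose $\theta$ to make both even. This is possible because changing $\theta$ multiplies both by a transposition.

We now realize $A'_\beta$ on $V'$ by gates supported in $V$, each followed by $e_W$. After a gate that fixes $h$, this application of $e_W$ does nothing on $V'$.

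*Even permutations.* Any point of $V'$ in a short wagon can be moved to the work wagon by an edge exchange fixing $h$. Indeed, two edges pass through its payload, and at most one of the two exchanges moves $h$. A point in another long wagon can first be moved to short wagon 1.

These moves disturb only two places in the work wagon. Points already gathered there can first be moved elsewhere by an even permutation of $W$. Since $\operatorname{Alt}(W)$ is 3-transitive, boundedly many gates fixing $h$ carry any ordered triple of distinct points of $V'$ to the support of the oracle gate, in any prescribed order.

By conjugation, we obtain both $\pi$ and $\pi^\beta$ for every 3-cycle $\pi$ of $V'$. Taking products gives both for every even permutation $\pi$. For any two even permutations $\pi_0,\pi_1$, we can therefore realize
$$\pi_\beta=\pi_0(\pi_0^{-1}\pi_1)^\beta. \tag{6}$$
This handles the permutation case.

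*Non-injective maps.* Exchange home and work twice on $W$. Together with the two applications of $e_W$, this acts on $V'$ as a map $\nu$ that sends one point of the work wagon to another and fixes everything else.

Every non-injective self-map of $V'$ can be written as
$$\pi^{(k)}\nu\,\pi^{(k-1)}\nu\cdots\nu\,\pi^{(0)},\qquad 1\le k<|V'|,$$
with permutations $\pi^{(j)}$. Merge the points of each fibre one at a time, using conjugates of $\nu$, and then place the survivors.

All these permutations can be made even. First correct $\pi^{(k)}$ by moving across the adjacent $\nu$ a transposition that commutes with it. Then correct the others using $\nu\zeta=\nu$, where $\zeta$ transposes the two merged points.

Write both $A'_0$ and $A'_1$ in this form. Since $\nu^2=\nu$, we can pad the expressions to the same length. Applying (6) to each pair of corresponding permutations realizes $A'_\beta$.

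In either case we have constructed, in polynomial time, gates with
$$e_WG_Ke_W\cdots e_WG_{N+1}\,\iota=A_\beta. \tag{7}$$

### 6.6 Combining the words

The maps $e_W,\theta,\tau_W$ are supported outside $R\times E$, so they commute with every factor in (5). The map $e_B$ is supported outside $V$, so it commutes with every factor in (7). Both $e_B$ and $e_W$ are idempotent. Hence (4), (5) and (7) give
$$eG_Ke\cdots eG_1e\,\theta\tau=A_\beta\hat g=F_\beta^*.$$

Proposition 7 produces a network with dynamics $\Phi F_\beta^*\Phi^{-1}$. Output this network with parameters $\Phi(\bar x)$. By (1), it is a positive instance exactly when $\beta=1$. Together with Section 2, this proves Theorem 1. ∎

## 7. Proof of Corollary 2

**1.** Apply Proposition 7 with $e=\theta=\tau=\mathrm{id}$ and a single oracle gate. Since $\Phi$ fixes the work wagon, the dynamics is exactly $\gamma_0^\beta$ on specified configurations, and the identity elsewhere.

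**2.** If $G$ has no arcs, only the number of configurations matters. If it has a vertex of out-degree at least two, it never occurs. Otherwise, for large $n$, we can extend $G$ to a map of level 3. There are three cases.

* If $G$ has a cycle, possibly a loop, some map of level 3 has no cycle of that length and so avoids $G$.
* If $G$ is acyclic and has a vertex of in-degree at least two, take a map that sends two points to two different fixed points and fixes everything else. It has level 3 and avoids $G$.
* Otherwise $G$ is a disjoint union of paths. A long cycle contains it and the identity does not. Both have level 0.

Theorem 1(c) applies in each case.

**3.** For $k=1,2$, membership in NP was proved in Section 2. The SAT reduction there, with the identity on the first half-cube, gives either no holes or at least three. This proves NP-hardness. For $k\ge3$, level 3 contains maps with two holes and maps with $k$ holes, so Theorem 1(c) applies. ∎

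## References

1. K. Perrot, S. Sené, L. Tapin. *Complexity of Boolean automata networks under block-parallel update modes.* SAND 2024, LIPIcs 292, 19:1–19:19. arXiv:2402.06294.
2. K. Perrot, S. Sené, L. Tapin. *Foundations of block-parallel automata networks.* arXiv:2503.04591.
3. G. Gamard, P. Guillon, K. Perrot, G. Theyssier. *Rice-like theorems for automata networks.* STACS 2021.
4. A. Goubault-Larrecq, K. Perrot. *Rice-like complexity lower bounds for Boolean and uniform automata networks.* arXiv:2409.08762.
5. J. A. Makowsky. *Algorithmic uses of the Feferman–Vaught theorem.* Ann. Pure Appl. Logic 126 (2004).
6. Y. Gurevich, S. Shelah. *Spectra of monadic second-order formulas with one unary function.* LICS 2003, 291–300.
7. M. Elberfeld, A. Jakoby, T. Tantau. *Logspace versions of the theorems of Bodlaender and Courcelle.* FOCS 2010.
8. P. Beame, S. Cook, H. J. Hoover. *Log depth circuits for division and related problems.* SIAM J. Comput. 15 (1986).
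9. D. A. Barrington. *Bounded-width polynomial-size branching programs recognize exactly those languages in NC¹.* J. Comput. Syst. Sci. 38 (1989).
10. J.-Y. Cai, M. Furst. *PSPACE survives constant-width bottlenecks.* Int. J. Found. Comput. Sci. 2 (1991).
11. J. Cook, I. Mertz. *Tree evaluation is in space O(log n · log log n).* STOC 2024.
12. A. Barenco et al. *Elementary gates for quantum computation.* Phys. Rev. A 52 (1995).
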